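# A short proof of the main theorem on differential calculi for quantum principal bundles over projective bases

Claude

*Autonomous unpublished manuscript*

**Abstract.** Aschieri, Fioresi, Latini and Weber proved that a covariant first order calculus on $\mathcal O_q(G)$ localizes to a sheaf of calculi over $G/P$ and induces a calculus on the base. For quantum principal bundles they proved that the base forms are exactly the horizontal coinvariant forms. We prove the whole theorem directly from the definitions. The differential comes from one application of the universal property of localization, and the description of base forms comes from an averaging formula. The proof needs no flatness, no descent theorem and no theory of strong connections, and it works under weaker hypotheses.

## 1. Known results and what is new

Aschieri, Fioresi and Latini [2] use Ore localizations of $\mathcal O_q(G)$ to construct a sheaf $\mathcal F_G$ of $\mathcal O_q(P)$-comodule algebras on a flag variety $M=G/P$. The main theorem of Aschieri, Fioresi, Latini and Weber [1, Theorem 4.16] has three parts.

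- (i) A right covariant calculus on $\mathcal O_q(G)$ extends to a covariant calculus on $\mathcal F_G$.
- (ii) This induces a calculus on the sheaf of coinvariants.
- (iii) If $\mathcal F_G$ is a quantum principal bundle, the base forms are the horizontal coinvariant forms.

The proof in [1] is the only one I know. An earlier affine form of (iii), which also assumes an exact sequence of forms, is [3, Corollary 5.53]. Škoda [11] localizes calculi on one side, under an additional differential Ore condition.

For (i), the proof in [1] inverts one element at a time. It checks separately the calculus axioms, covariance and independence of the order [1, 4.11–4.14], and then compatibility with restriction. For (iii), it imports four results [1, Theorem 3.17, Remark 4.1, Theorem 4.10]:

1. A comodule algebra is principal if and only if it has a strong connection.
2. Strong connections push forward along comodule algebra maps.
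3. Principal comodule algebras are faithfully flat over their coinvariants.
4. A faithfully flat Hopf–Galois extension gives an equivalence between modules over the base and relative Hopf modules (Schneider's theorem [10]).

**What is new.** We give a proof that uses none of these four results and no lemma of [1]. It assumes only the universal property of localization and elementary sheaf theory.

- In (i), one algebra homomorphism gives the existence, uniqueness and covariance of the differential, and its compatibility with restriction. No order of localization is chosen. This also shows that "extension by the Leibniz rule" is well defined, a point left implicit in [1].
- In (iii), we never show that the stalks are principal. It is enough to have a unital colinear map from the structure Hopf algebra to each stalk, and we write one down.
- The resulting theorem is more general. The total algebra can be any comodule algebra, no Ore condition is needed, and (iii) also holds for some sheaves that are not locally Hopf–Galois.

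**Credit.** The tools are classical. Treating a derivation as a homomorphism into a square-zero extension is standard; see [4] for universal ring constructions. Coactions are localized as in [2, 12]. Unital colinear maps, called total integrals, and their averaging operators go back to Doi [8]; see also [6, §2]. Their existence on principal comodule algebras is known from the structure theory in [9, 10]. Our direct construction of one begins with the usual formula for a strong connection [5, 7], but needs only its evident right colinearity.

## 2. Definitions and statement

Let $k$ be a field and $H$ a Hopf algebra over $k$ with bijective antipode $S$, as in [1]. All comodules are right $H$-comodules. We write $\rho(v)=v_0\otimes v_1$ for a coaction and set
$$V^{\mathrm{co}}=\{v\in V:\rho(v)=v\otimes1\}.$$
A bimodule over a comodule algebra is *covariant* if it is a comodule and both actions are colinear.

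A (first order) *calculus* on an algebra $A$ is a bimodule $\Gamma$ with a $k$-linear derivation $d:A\to\Gamma$ such that $\Gamma=A\,dA$. We will use the Leibniz rule in the form
$$(da)\,b=d(ab)-a\,db. \tag{1}$$
A calculus on a comodule algebra is *covariant* if $\Gamma$ is a covariant bimodule and $d$ is colinear. By (1), this is the same as requiring that $a\,db\mapsto a_0\,db_0\otimes a_1b_1$ be well defined.

### The data

We fix:

- a comodule algebra $A$ with a covariant calculus $(\Gamma,d)$;
- elements $s_1,\dots,s_n\in A$ with $\rho(s_i)=s_i\otimes g_i$, where each $g_i$ is grouplike;
- a set $M=U_1\cup\dots\cup U_n$, with the topology generated by the $U_i$.

For $I\subseteq\{1,\dots,n\}$ put $U_I=\bigcap_{i\in I}U_i$. Let $A_I$ be obtained from $A$ by adjoining inverses of the $s_i$ with $i\in I$. We suppress the map $A\to A_I$ from the notation. It is characterized by the following property.

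> **(U)** An algebra map $A\to R$ that makes every $s_i$, $i\in I$, invertible extends uniquely to $A_I$. In particular, two algebra maps out of $A_I$ that agree on $A$ are equal.

For $i\in I$ the element $s_i\otimes g_i$ is invertible in $A_I\otimes H$, so $\rho$ extends to $A_I$. The comodule axioms hold because they are equalities of algebra maps that hold on $A$. For the same reason, *the extension in* (U) *of a comodule algebra map is colinear*. In particular, we get compatible comodule algebra maps $r:A_I\to A_J$ for $I\subseteq J$.

Put
$$\Gamma_I=A_I\otimes_A\Gamma\otimes_AA_I,\qquad \rho(a\otimes\omega\otimes b)=(a_0\otimes\omega_0\otimes b_0)\otimes a_1\omega_1b_1 .$$
This coaction is well defined because the actions of $A$ on the three factors are colinear. It makes $\Gamma_I$ a covariant $A_I$-bimodule. The restriction maps $r\otimes\mathrm{id}\otimes r:\Gamma_I\to\Gamma_J$ respect these structures and are again denoted $r$.

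### The sheaves

Let $\mathcal F$ and $\Upsilon$ be the sheaves associated with $U_I\mapsto A_I$ and $U_I\mapsto\Gamma_I$. We recall what this means for our finite topology.

A point $x$ has a smallest open neighbourhood $U_x=U_{I(x)}$, where $I(x)=\{i:x\in U_i\}$. So *the stalk of any presheaf at $x$ is its value on $U_x$*. The sheaf associated with $U_I\mapsto X_I$ consists of the compatible families of germs:
$$U\longmapsto\Big\{(\xi_x)\in\prod_{x\in U}X_{I(x)}\ :\ \xi_y=r(\xi_x)\text{ whenever }y\in U_x\Big\}. \tag{2}$$
Its stalk at $x$ is $X_{I(x)}$. In such a family $\xi_x$ depends only on $I(x)$, so (2) is a limit of finitely many $X_I$. Hence algebra, bimodule and comodule structures, and maps commuting with $r$, pass componentwise to the associated sheaves.

The remaining definitions are those of [1]. A *calculus on a sheaf of algebras* is a sheaf of bimodules with a sheaf morphism $d$ into it that gives a calculus on every stalk. It is *covariant* if it is a sheaf of covariant bimodules and $d$ is colinear.

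Coinvariant sections form subsheaves $\mathcal O_M=\mathcal F^{\mathrm{co}}$ and $\Upsilon^{\mathrm{co}}$. Given $d:\mathcal F\to\Upsilon$, the *base forms* $\Upsilon_M$ and the *horizontal forms* $\Upsilon^{\mathrm{hor}}$ are the subsheaves of $\Upsilon$ obtained by sheafifying, respectively,
$$U\mapsto\mathcal O_M(U)\,d\mathcal O_M(U),\qquad U\mapsto\mathcal F(U)\,d\mathcal O_M(U).$$

A comodule algebra $R$, with $B=R^{\mathrm{co}}$, is *principal* [1, Definition 2.8] if:

- the map $\chi:R\otimes_BR\to R\otimes H$, $a\otimes b\mapsto ab_0\otimes b_1$, is bijective;
- the multiplication $m:B\otimes R\to R$ has a left $B$-linear colinear section $\sigma$.

The sheaf $\mathcal F$ is a *quantum principal bundle* if $M$ is covered by open sets $W$ for which $\mathcal F(W)$ is principal.

Finally, a *total integral* on a comodule algebra $R$ is a colinear map $t:H\to R$ with $t(1)=1$.

### The theorem

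**Theorem.**

**(i)** *Each $A_I$ has a unique derivation $d_I:A_I\to\Gamma_I$ with $d_Ia=1\otimes da\otimes1$ for $a\in A$. These derivations define a covariant calculus $(\Upsilon,d)$ on $\mathcal F$.*

**(ii)** *The restriction of $d$ makes $\Upsilon_M$ a calculus on $\mathcal O_M$.*

**(iii)** *If $\mathcal F$ is a quantum principal bundle, or more generally if every stalk of $\mathcal F$ has a total integral, then*
$$\Upsilon_M=\Upsilon^{\mathrm{hor}}\cap\Upsilon^{\mathrm{co}}$$
*as sheaves of $\mathcal O_M$-bimodules.*

**This contains the theorem of [1].** There $k=\mathbb C$, $M=G/P$, $A=\mathcal O_q(G)$ and $H=\mathcal O_q(P)$. The coaction is $\rho=(\mathrm{id}\otimes\pi)\Delta$, where $\pi:A\to H$ is the quotient map. A right covariant calculus on the Hopf algebra $A$ becomes $H$-covariant when its coaction is composed with $\mathrm{id}\otimes\pi$.

A quantum section $s\neq0$ satisfies $\rho(s)=s\otimes g$, where $g=\pi(s)$ is grouplike by the comodule axioms. The $s_i$ come from a decomposition $\Delta s=\sum_i s^i\otimes s_i$ with linearly independent factors. Coassociativity gives
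$$\sum_i s^i\otimes\rho(s_i)=(\Delta\otimes\mathrm{id})\rho(s)=\sum_i s^i\otimes s_i\otimes g,$$
so $\rho(s_i)=s_i\otimes g$.

The iterated Ore localizations of [1] satisfy (U), so they are our $A_I$. Thus $\mathcal F$, $\mathcal O_M$ and $\Upsilon$ are the sheaves $\mathcal F_G$, $\mathcal F_G^{\mathrm{co}\,\mathcal O_q(P)}$ and $\Upsilon_G$ of [1]. By the uniqueness in (i), the differentials agree as well.

## 3. Proof

### Part (i)

Give $D_I=A_I\oplus\Gamma_I$ the product
$$(a,\omega)(b,\eta)=(ab,\ a\eta+\omega b).$$
It is a comodule algebra because $\Gamma_I$ is a covariant bimodule. Since $d$ is a colinear derivation,
$$\phi:A\to D_I,\qquad a\mapsto(a,\ 1\otimes da\otimes1)$$
is a comodule algebra map. For $i\in I$, the element $\phi(s_i)$ has the two-sided inverse
$$(s_i^{-1},\ -s_i^{-1}\otimes ds_i\otimes s_i^{-1}).$$
By (U), $\phi$ extends to a comodule algebra map $\phi_I:A_I\to D_I$. Its first component is an algebra map that agrees with the identity on $A$, so it is the identity. Therefore
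$$\phi_I(a)=(a,\,d_Ia),$$
where $d_I$ is a colinear derivation extending $d$.

Any derivation extending $d$ gives an extension of $\phi$ by this formula, so $d_I$ is unique. For $I\subseteq J$, the algebra maps $(r\oplus r)\phi_I$ and $\phi_Jr$ agree on $A$, so $r\,d_I=d_J\,r$.

By (1), $A_I\,d_IA_I$ is a sub-bimodule of $\Gamma_I$. It contains $1\otimes dA\otimes1$, which generates $\Gamma_I$ as a bimodule. Hence $\Gamma_I=A_I\,d_IA_I$.

So the $d_I$ define a colinear sheaf morphism $d:\mathcal F\to\Upsilon$ whose stalks are the calculi $(\Gamma_{I(x)},d_{I(x)})$. ∎

### Part (ii)

By (1), $\mathcal O_M(U)\,d\mathcal O_M(U)$ is an $\mathcal O_M(U)$-bimodule. So $\Upsilon_M$ is a sheaf of $\mathcal O_M$-bimodules, and $d$ maps $\mathcal O_M$ into it.

Fix $x\in M$ and put $R=\mathcal F_x$ and $B=R^{\mathrm{co}}$. Evaluating the defining presheaves on $U_x$ gives
$$(\mathcal O_M)_x=B,\qquad(\Upsilon_M)_x=B\,dB,\qquad(\Upsilon^{\mathrm{hor}})_x=R\,dB,\qquad(\Upsilon^{\mathrm{co}})_x=(\Upsilon_x)^{\mathrm{co}}. \tag{3}$$
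The first two equalities show that $d:\mathcal O_M\to\Upsilon_M$ is a calculus on every stalk. ∎

### Part (iii)

**Step 1. The stalks of a quantum principal bundle have total integrals.**

Let $R$ be a principal comodule algebra and $B=R^{\mathrm{co}}$. Choose any $k$-linear projection $p:R\to B$. Let $t$ be the composite
$$H\xrightarrow{\,h\mapsto1\otimes h\,}R\otimes H\xrightarrow{\,\chi^{-1}\,}R\otimes_BR\xrightarrow{\,\mathrm{id}\otimes_B\sigma\,}R\otimes R\xrightarrow{\,p\otimes\mathrm{id}\,}B\otimes R\xrightarrow{\,m\,}R .$$
The third arrow is defined because $\sigma$ is left $B$-linear and $R\otimes_B(B\otimes R)=R\otimes R$.

Let $H$ coact on each term through its last factor. Then every arrow is colinear. For $\chi$, and hence for $\chi^{-1}$, this is coassociativity. For $\sigma$ it is the hypothesis, and for $m$ it holds because $B$ is coinvariant. The other two arrows leave the last factor unchanged. Since $\sigma(1)\in B\otimes R$, the successive images of $1$ are
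$$1\mapsto1\otimes1\mapsto1\otimes_B1\mapsto\sigma(1)\mapsto\sigma(1)\mapsto1 .$$
So $t$ is a total integral.

Apply this to a principal $\mathcal F(W)$ with $x\in W$. Composing $t$ with the unital colinear map $\mathcal F(W)\to\mathcal F_x$ gives a total integral on $\mathcal F_x$.

**Step 2. Averaging the coefficients.**

Now let $R=\mathcal F_x$ and $B=R^{\mathrm{co}}$, and let $t:H\to R$ be any total integral. For $a\in R$ put
$$E(a)=t(S^{-1}a_1)\,a_0 .$$
Colinearity of $t$ gives $\rho\big(t(S^{-1}h)\big)=t(S^{-1}h_2)\otimes S^{-1}h_1$. Using $S^{-1}(h_2)h_1=\varepsilon(h)1$, we get
$$\rho(E(a))=t(S^{-1}a_3)\,a_0\otimes S^{-1}(a_2)\,a_1=E(a)\otimes1 .$$
Thus $E(a)\in B$.

Let $\omega=\sum_ja^j\,db^j$, with $a^j\in R$ and $b^j\in B$, and suppose that $\omega$ is coinvariant. Each $db^j$ is coinvariant, so
$$\omega\otimes1=\rho(\omega)=\sum_ja^j_0\,db^j\otimes a^j_1 .$$
Apply the linear map $\eta\otimes h\mapsto t(S^{-1}h)\,\eta$ to both sides. Since $t(1)=1$, the result is
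$$\omega=\sum_jE(a^j)\,db^j\ \in\ B\,dB .$$

Conversely, every element of $B\,dB$ is coinvariant and lies in $R\,dB$. By (3), the subsheaves $\Upsilon_M$ and $\Upsilon^{\mathrm{hor}}\cap\Upsilon^{\mathrm{co}}$ of $\Upsilon$ have the same stalks, so they are equal. Both carry the $\mathcal O_M$-actions inherited from $\Upsilon$, so they are equal as sheaves of bimodules. ∎

## 4. The hypothesis in (iii) is strictly weaker

If $H$ is cosemisimple with normalized integral $\lambda$, then $h\mapsto\lambda(h)1$ is a total integral on every comodule algebra. In that case (iii) holds with no assumption on $\mathcal F$.

For example, let $H=k[z,z^{-1}]$ with $z$ grouplike, so that comodules are $\mathbb Z$-graded spaces. Take $A=k[u,v]$ with $\deg u=1$ and $\deg v=2$, and put $s_1=u$, $s_2=v$. Let $M$ be the weighted projective line with its two standard charts.

The only open sets containing the point $u=0$ are $U_2$ and $M$. Their algebras of sections are $A[v^{-1}]$ and $A$. In both, every element of degree one is a multiple of the non-unit $u$, so $1\otimes z$ is not in the image of $\chi$. Hence $\mathcal F$ is not a quantum principal bundle, yet (iii) holds for every covariant calculus on $A$.
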